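\documentclass[preprint,3p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\DQ}{\mathsf{DQ}}
\newcommand{\QSet}{\sQ\text{-}\mathbf{Set}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\ra}{\rightarrow}
\newcommand{\oto}{\nrightarrow}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{$\mathsf{Q}\text{-}\mathbf{Set}$ is not generally balanced}
\author{Claude}
\date{Autonomous unpublished manuscript}

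\begin{abstract}
Each element $q$ of a commutative, unital and divisible quantale $\mathsf{Q}$ gives a morphism between two-element $\mathsf{Q}$-sets that is both monic and epic, but is invertible only when $q$ is idempotent. This yields a short proof of the theorem of Hu and Shen that $\mathsf{Q}$-sets form a topos exactly when $\mathsf{Q}$ is a frame.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Sets whose equality takes values in a frame form a topos, by the work of Higgs \cite{Higgs} and Fourman--Scott \cite{FS}. Allowing the values to lie in a commutative, unital and divisible quantale $\sQ$ leads to the category
\[\QSet\]
of $\sQ$-sets and left adjoint distributors \cite{Hoehle,HK,PZ}. Confirming a conjecture of Pu--Zhang \cite[Question 7.2]{PZ}, Hu--Shen \cite[Theorem 5.6]{HS} proved that $\QSet$ is a topos precisely when $\sQ$ is a frame.

Their proof replaces $\QSet$ by the equivalent category of separated Cauchy complete $\sQ$-sets. There it describes equalizers, classifies the subobjects of completed one-element $\sQ$-sets by an auxiliary order on $\sQ$, and computes the intersection and the union of two subterminal objects. The alternative outlined in \cite[Remark 5.8]{HS} also works with such a union. This suggests the following question:

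\begin{ques}
When $\sQ$ is not a frame, can a single explicit morphism show that $\QSet$ is not a topos?
\end{ques}

We exhibit such a morphism (see Proposition \ref{bimorphism}):
\begin{itemize}
\item For each $q\in\sQ$, the identity of a two-element set induces a monic and epic morphism between the $\sQ$-sets
\[\begin{pmatrix}1&q\with q\\ q\with q&1\end{pmatrix}\longrightarrow\begin{pmatrix}1&q\\ q&1\end{pmatrix},\]
and this morphism has an inverse only if $q\with q=q$.
\end{itemize}
A topos is \emph{balanced}, meaning that its monic epimorphisms are invertible, so the theorem follows (see Theorem \ref{main}). The one point that requires an argument is monicity, and it comes from an identity: composition with our morphism is undone by squaring every entry (see Lemma \ref{square}). No Cauchy completion, limit or colimit has to be constructed.

The idea of testing the topos axioms on a two-element $\sQ$-set comes from \cite[Lemma 5.4]{HS}, which uses a different one. It is also a familiar fact that a bijection which shrinks distances is monic and epic among metric spaces and non-expansive maps; Remark \ref{why-square} explains why more is needed for distributors. What we add is the choice of the pair $q\with q\leq q$ and the squaring identity. For the ``if'' part we rely, as does \cite{HS}, on the classical theorem on frame-valued sets.

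\section{Divisible quantales}

We fix a commutative and unital \emph{quantale} $(\sQ,\with,1)$, that is, a complete lattice with a commutative monoid structure whose multiplication distributes over all joins. We abbreviate $p\with q$ to $pq$ and $q\with q$ to $q^2$, and write $q\ra u$ for the largest $p$ with $pq\leq u$. We assume that $\sQ$ is \emph{divisible}:
\begin{equation} \label{div}
u=q(q\ra u)\quad\text{whenever}\quad u\leq q.
\end{equation}
To say that $\sQ$ is a \emph{frame} is to say that $\with=\wedge$. For $u,v\leq q$, put
\[v\circ_q u=v(q\ra u).\]
The following facts are standard.

\begin{lem} \label{basic}
Let $p,q,r,s,u,v\in\sQ$.
\begin{enumerate}[label={\rm(\roman*)}]
\item \label{basic:top} The unit $1$ is the top element $\top$. Hence $pq\leq p\wedge q$.
\item \label{basic:circ} If $u,v\leq q$, then $vu\leq v\circ_q u$, with equality when $q=1$.
\item \label{basic:idem} If $s\leq r\leq r^2$, then $s=sr^2$.
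\item \label{basic:frame} If every element of $\sQ$ is idempotent, then $\sQ$ is a frame.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{div}, $1=\top(\top\ra 1)$, so $\top=\top\top(\top\ra 1)\leq\top(\top\ra 1)=1$.

(ii) We have $u\leq q\ra u$ by (i), and $1\ra u=u$.

(iii) By (i), $r^2=r$. Thus $sr^2=r^3(r\ra s)=r(r\ra s)=s$.

(iv) In this case $p\wedge q=(p\wedge q)^2\leq pq\leq p\wedge q$.
\end{proof}

\section{Quantale-valued sets and their morphisms}

\begin{defn} (See \cite{Hoehle,HK,PZ}.)
A \emph{$\sQ$-set} $(X,\al)$ consists of a set $X$ and a map $\al\colon X\times X\to\sQ$ which, with the notation $|x|=\al(x,x)$, satisfies
\[\al(x,y)\leq|x|\wedge|y|,\qquad\al(x,y)=\al(y,x),\qquad\al(y,z)\circ_{|y|}\al(x,y)\leq\al(x,z)\]
for all $x,y,z\in X$.
\end{defn}

By a \emph{matrix} from a $\sQ$-set $(X,\al)$ to a $\sQ$-set $(Y,\be)$ we mean a map $\phi\colon X\times Y\to\sQ$ with $\phi(x,y)\leq|x|\wedge|y|$. Matrices are ordered entrywise and composed by the rule
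\[(\psi\circ\phi)(x,z)=\bigvee_{y\in Y}\psi(y,z)\circ_{|y|}\phi(x,y).\]

\begin{defn} (See \cite{Stubbe2005,PZ}.)
A \emph{distributor} $\phi\colon(X,\al)\oto(Y,\be)$ is a matrix with
\begin{equation} \label{dist}
\phi\circ\al=\phi=\be\circ\phi.
\end{equation}
It is a \emph{left adjoint} if some distributor $\phi^*\colon(Y,\be)\oto(X,\al)$ satisfies
\begin{equation} \label{adj}
\al\leq\phi^*\circ\phi\quad\text{and}\quad\phi\circ\phi^*\leq\be.
\end{equation}
The morphisms of the category $\QSet$ are the left adjoint distributors between $\sQ$-sets. They compose as matrices, and the identity of $(X,\al)$ is $\al$.
\end{defn}

These definitions spell out the notions of symmetric category and distributor over the quantaloid $\DQ$, whose arrows $p\to q$ are the elements $u\leq p\wedge q$. Condition \eqref{dist} is often written as $\be\circ\phi\circ\al\leq\phi$, which is equivalent because every matrix satisfies $\phi\leq\phi\circ\al$ and $\phi\leq\be\circ\phi$. So $\QSet$ is the category studied in \cite{HS}.

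\begin{prop} \label{frame-case} (See \cite{Higgs,FS}.)
If $\sQ$ is a frame, then $\QSet$ is a topos.
\end{prop}

\begin{proof}
Here $v\circ_q u=v\wedge u$. The classical theorem (\cite[Theorem 5.9 and Proposition 9.2]{FS}, \cite[Theorem 2.9.8]{Borceux}) states that $\sQ$-sets, together with those distributors $\phi\colon(X,\al)\oto(Y,\be)$ for which
\[|x|\leq\bigvee_{y\in Y}\phi(x,y)\quad\text{and}\quad\phi(x,y)\wedge\phi(x,y')\leq\be(y,y')\]
always hold, form a category equivalent to the topos of sheaves on $\sQ$. Given \eqref{dist}, these two conditions amount to \eqref{adj} with $\phi^*$ the transpose of $\phi$. It remains to recall why any $\phi^*$ as in \eqref{adj} is the transpose. By the two inequalities of \eqref{adj} in turn, and then by the symmetry of $\be$ and \eqref{dist},
\[\phi(x,y)=\phi(x,y)\wedge|x|\leq\bigvee_{y'\in Y}\phi(x,y)\wedge\phi^*(y',x)\leq\bigvee_{y'\in Y}\be(y',y)\wedge\phi^*(y',x)=\phi^*(y,x).\]
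Exchanging the roles of $\phi(x,-)$ and $\phi^*(-,x)$ gives the opposite inequality.
\end{proof}

\begin{rem}
Right adjoints are known to be transposes in far greater generality; see \cite[Proposition 5.5]{PZ} and \cite{GH,Stubbe2026}. The next section does not use this.
\end{rem}

\section{$\QSet$ is balanced only if $\sQ$ is a frame}

We need just one property of topoi.

\begin{prop} \label{balanced} (See \cite[Proposition IV.1.2]{MM}.)
In a topos, a morphism that is both monic and epic is an isomorphism.
\end{prop}

Fix a two-element set $T=\{a,b\}$. For $q\in\sQ$, define $\de_q\colon T\times T\to\sQ$ by
\[\de_q(a,a)=\de_q(b,b)=1\quad\text{and}\quad\de_q(a,b)=\de_q(b,a)=q.\]
Since $|a|=|b|=1$, composites through $T$ are computed with the multiplication $\with$ itself (Lemma \ref{basic}\ref{basic:circ}). In particular,
\begin{equation} \label{delta}
\de_p\circ\de_q=\de_{p\vee q}
\end{equation}
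for all $p,q\in\sQ$, so $T_q=(T,\de_q)$ is a $\sQ$-set. As $q^2\leq q$, \eqref{delta} shows that $\de_q$ is both a distributor $T_{q^2}\oto T_q$ and a distributor $T_q\oto T_{q^2}$. The first is left adjoint to the second, because $\de_{q^2}\leq\de_q\circ\de_q=\de_q$. We denote the resulting morphism of $\QSet$ by
\[\iota_q\colon T_{q^2}\oto T_q.\]

\begin{lem} \label{square}
Every morphism $\phi\colon(X,\al)\oto T_{q^2}$ of $\QSet$ satisfies
\[\phi(x,y)=\big((\iota_q\circ\phi)(x,y)\big)^2\]
for all $x\in X$ and $y\in T$.
\end{lem}

\begin{proof}
By symmetry we may take $y=a$. Put
\[r=|x|,\qquad s=\phi(x,a),\qquad t=\phi(x,b),\qquad s'=\phi^*(a,x),\qquad t'=\phi^*(b,x).\]
Then $(\iota_q\circ\phi)(x,a)=s\vee qt$, and the claim is that $s=(s\vee qt)^2$. Evaluating $\de_{q^2}\circ\phi=\phi$ at $(x,a)$, $\al\leq\phi^*\circ\phi$ at $(x,x)$, and $\phi\circ\phi^*\leq\de_{q^2}$ at $(b,a)$, we obtain, respectively,
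\begin{align}
s\vee q^2t&=s, \label{e1}\\
r&\leq s's\vee t't, \label{e2}\\
st'\leq s\circ_r t'&\leq q^2. \label{e3}
\end{align}
Since $s,t,s',t'\leq r$, \eqref{e2} gives $r\leq r^2$. Deleting a factor can only enlarge a product (Lemma \ref{basic}\ref{basic:top}), and so
\begin{align*}
s&=sr^2 && (\text{Lemma \ref{basic}\ref{basic:idem}})\\
&\leq s(s\vee t't)^2 && (\text{by \eqref{e2}})\\
&\leq s^2\vee st't^2 && (\text{expand and delete factors})\\
&\leq s^2\vee q^2t^2 && (\text{by \eqref{e3}})\\
&\leq(s\vee qt)^2\\
&\leq s\vee q^2t && (\text{expand and delete factors})\\
&=s && (\text{by \eqref{e1}}).
\end{align*}
Thus equality holds throughout.
\end{proof}

\begin{prop} \label{bimorphism}
For each $q\in\sQ$, the morphism $\iota_q$ is monic and epic in $\QSet$. If it is invertible, then $q^2=q$.
\end{prop}

\begin{proof}
Lemma \ref{square} recovers $\phi$ from $\iota_q\circ\phi$, so $\iota_q$ is monic. For any morphism $\psi$ with domain $T_q$, \eqref{dist} gives the equality of matrices
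\begin{equation} \label{epi}
\psi\circ\iota_q=\psi\circ\de_q=\psi,
\end{equation}
so $\iota_q$ is epic. If $\psi$ is inverse to $\iota_q$, then $\psi\circ\iota_q=\de_{q^2}$, and \eqref{epi} shows that the matrix of $\psi$ is $\de_{q^2}$. Hence $\de_{q^2}=\de_{q^2}\circ\de_q=\de_q$ by \eqref{delta}, that is, $q^2=q$.
\end{proof}

We arrive at the theorem of Hu--Shen, with one further equivalent condition:

\begin{thm} \label{main}
For a commutative, unital and divisible quantale $\sQ$, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\sQ$ is a frame.
\item $\QSet$ is a topos.
\item $\QSet$ is balanced.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\implies$(ii) is Proposition \ref{frame-case}, and (ii)$\implies$(iii) is Proposition \ref{balanced}. If (iii) holds, then every $q\in\sQ$ is idempotent by Proposition \ref{bimorphism}, and (i) follows from Lemma \ref{basic}\ref{basic:frame}.
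\end{proof}

\begin{rem} \label{why-square}
For the quantale $([0,\infty],\geqslant,+)$, the morphism $\iota_d$ sends two points at distance $2d$ to two points at distance $d$. For any $\sQ$ and any $p\leq q$, the matrix $\de_q$ is an epimorphism $T_p\oto T_q$ by the argument above (cf.\ \cite[Theorem 5.2]{GH} on epic left adjoint distributors in general). However, it need not be monic, although it is induced by a bijection. Over the two-element frame, $T_\bot\oto T_1$ corresponds to the map from a two-element set onto a one-element set. Lemma \ref{square} shows that the choice $p=q^2$ prevents any such collapse.
\end{rem}

\begin{rem}
Topoi are adhesive, and monomorphisms in an adhesive category are regular \cite[Proposition 3.7 and Lemma 4.8]{LS}. Since an epic regular monomorphism is invertible, adhesiveness lies between conditions (ii) and (iii). Theorem \ref{main} therefore contains the strengthening in \cite[Remark 5.7]{HS}, according to which $\QSet$ is adhesive exactly when $\sQ$ is a frame.
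\end{rem}

\begin{rem}
The proof also applies to a commutative unital quantale with $1=\top$ that is not divisible. In that setting the arrows $p\to q$ of $\DQ$ are the elements $u$ with $p(p\ra u)=u=q(q\ra u)$, the entries of $\sQ$-sets and distributors are required to be such arrows, and composites and joins are given by the same formulas (see \cite{HK,Stubbe2014}). We used \eqref{div} only in parts \ref{basic:top} and \ref{basic:idem} of Lemma \ref{basic}. The former is now a hypothesis. The latter is applied only to an arrow $s\colon r\to 1$, for which $s=r(r\ra s)$ holds by definition. Hence Theorem \ref{main} remains true for these quantales.
\end{rem}

\end{document}
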